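\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\di}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ai}{\operatorname{Ai}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Second-order $\Gamma$-convergence and self-similarity\\ for the plane to wrinkles transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the F\"oppl--von K\'arm\'an model for the edge of a wrinkled region whose $\Gamma$-limit was found by Bella and Marziani, and we compute the next term of the $\Gamma$-expansion. For a sheet of thickness $h$ the minimal energy is $\mathcal E_0+\sigma h-\gamma h^{4/3}+o(h^{4/3})$ with $\gamma>0$. The new term comes from Airy tails, with which the wrinkles enter the stretched region to a depth of order $h^{1/3}$. We also show that the limiting problem has only one minimizer, up to the phases of the wrinkles. It uses a discrete set of frequencies, and at the edge it is asymptotically self-similar with an explicit profile. The constant $\gamma$ is given by a series in terms of this minimizer.
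\end{abstract}

\section{Introduction}

This paper concerns the ground states of a thin elastic sheet near the line where its wrinkles end.

An annular sheet that is pulled hard enough at its inner rim wrinkles in an inner ring and stays flat outside. Bella and Kohn \cite{BK} proved that its minimal energy exceeds the relaxed energy $\mathcal E_0$ by an amount proportional to the thickness $h$. Their construction refines the wrinkles towards the edge of the ring. Keeping the number of wrinkles fixed, as in \cite{DSC}, costs an extra factor $|\log h|$.

To isolate this effect, Bella \cite{B} introduced a model energy $E_h$ on a square, see \eqref{Eh}, and proved that $(\inf E_h-\mathcal E_0)/h$ has a limit $\sigma$. Bella and Marziani \cite{BM} then showed that $(E_h-\mathcal E_0)/h$ $\Gamma$-converges to a convex functional $\F_\infty$, defined on measures that record the frequencies used at each distance from the edge. They proved that $\F_\infty$ has minimizers, and that these satisfy equipartition and avoid low frequencies. Marziani \cite{M} recently obtained the corresponding results for the annulus. These works give no rate of convergence, and they leave open whether the limiting minimizer is unique and which frequencies it uses.

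We answer these questions for the model of \cite{B,BM}. Our main result, Theorem~\ref{thm:main}, is the second-order $\Gamma$-expansion in the sense of \cite{AB}. It implies
\begin{equation}\label{expansion}
\inf E_h=\mathcal E_0+\sigma h-\gamma h^{4/3}+o(h^{4/3}),\qquad 0<\gamma<\infty,
\end{equation}
and it identifies the boundary layer of almost minimizers. The value of $\gamma$ comes from a description of all minimizers of $\F_\infty$, Theorem~\ref{thm:min}. They share one sequence of frequencies $k_1<k_2<\dots\to\infty$ and one sequence of amplitudes. At distance $x$ from the edge, the distribution of $k^2x$ tends to the exponential law with mean $1/2$ as $x\to0$. In particular $k_{j+1}/k_j\to1$, so the optimal cascade does not proceed by period doubling.

Asymptotic self-similarity of minimizers was proved by Conti \cite{C} for the model of Kohn and M\"uller \cite{KM}. Our argument is different: it compares each mode with the ground state of a Coulomb potential. An Airy layer at the tip of the wrinkles appears in the formal single-frequency analysis of \cite[Appendix~A]{TDQB}. From \cite{B} we take the idea of studying the ordinary differential equations for the Fourier coefficients and their logarithmic derivatives. There, at a fixed period, it gives decay of the high frequencies and regularity estimates with logarithmic losses. Our choice of the in-plane displacement follows \cite{B,BM}.

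The proof has three parts.
\begin{enumerate}
\item A Lagrange multiplier for the limiting problem makes every mode of a minimizer a ground state of a Schr\"odinger operator. Analyticity in the frequency gives discreteness. The multiplier has an atom at the loaded end of the sheet, and this reduces uniqueness to a determinate moment problem.
\item For the lower bound we test the energy with a regularization of the multiplier, and optimize the value of each mode at the edge.
\item For the upper bound we attach Airy tails to finitely many modes. Nearby frequencies produce beats that are expensive in the membrane energy, so we merge the remaining modes into well separated groups. By equipartition, the cost of merging is quadratic in the width of a group.
\end{enumerate}
We do not obtain a rate for the remainder in \eqref{expansion}, or closed forms for $\sigma$ and the $k_j$.

Section~\ref{sec:setting} contains the setting and the statements. Section~\ref{sec:prel} treats the multiplier and proves discreteness and uniqueness. The lower and upper bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and self-similarity in Section~\ref{sec:self}.

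\section{Setting of the problem and main results}\label{sec:setting}

\noindent\textbf{Notation.}
\begin{enumerate}[label=$(\alph*)$]
\item $a\lesssim b$ means $a\le Cb$, and $c,C$ are positive constants that may change from line to line;
\item $\|\cdot\|$ is the norm of $L^2(0,1)$, $\chi_I$ is the characteristic function of $I$, and $a\wedge b=\min\{a,b\}$;
\item $\mathcal L^1$ is the Lebesgue measure, and $\lambda(f):=\int f\di\lambda$ for a measure $\lambda$;
\item $\Ai$ is the Airy function, $A:=\Ai/\Ai(0)$, and $\kappa:=-A'(0)=3^{1/3}\Gamma(2/3)/\Gamma(1/3)$.
\end{enumerate}

\noindent\textbf{The model.} For an in-plane displacement $w$ and an out-of-plane displacement $u$, both $2$-periodic in $y$, let
\begin{equation}\label{Eh}
\begin{split}
E_h(w,u):={}&\frac12\int_{(-1,1)^2}\Big|e(w)+\frac12\nabla u\otimes\nabla u-xe_2\otimes e_2\Big|^2+h^2|\nabla^2u|^2\dx\dy\\
&-\int_{-1}^1\big(w_1(1,y)-w_1(-1,y)\big)\dy ,
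\end{split}
\end{equation}
where $e(w)$ is the symmetric gradient. The relaxed minimum is $\mathcal E_0=-5/3$. Set $L:=h^{-1/2}$, stretch $y$ by the factor $L$, and multiply $w_2$ and $u$ by $L$. As in \cite{BM}, the rescaled excess energy $(E_h-\mathcal E_0)/h$ is then written as
\begin{equation}\label{FL}
\begin{split}
\F_L(w,u):={}&\fint_{-L}^L\int_{-1}^1\bigg[L^2\Big(w_{1,x}+\frac{u_{,x}^2}{2L^2}-1\Big)^2+L^2\Big(w_{2,y}+\frac{u_{,y}^2}2-x\Big)^2\\
&+\big(L^2w_{1,y}+w_{2,x}+u_{,x}u_{,y}\big)^2+u_{,x}^2+u_{,yy}^2+\frac{2u_{,xy}^2}{L^2}+\frac{u_{,xx}^2}{L^4}\bigg]\dx\dy-\frac{L^2}3 .
\end{split}
\end{equation}
Here $w$ and $u$ are $2L$-periodic in $y$, and of class $W^{1,2}$ and $W^{2,2}$ on bounded subsets of $(-1,1)\times\R$. Rescaling \eqref{Eh} literally puts a factor $1/2$ in front of the third square. This makes no difference, because that term is discarded in the lower bounds and vanishes in our construction.

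For $k\in\frac\pi L\mathbb Z\setminus\{0\}$ let $a_k(x)$ be the Fourier coefficient of $u(x,\cdot)$ with respect to $\sqrt2\sin(ky)$ if $k>0$, and to $\sqrt2\cos(ky)$ if $k<0$. Define the measure
\[
\mu^L(u):=\sum_{k\neq0}k^2a_k^2(x)\,\mathcal L^1\times\delta_k\quad\text{on }(-1,1)\times\R .
\]
We say that $(w^L,u^L)$ \emph{converges to} $\mu$ if $\mu^L(u^L)$ and its distributional $x$-derivative converge weakly-$*$, as bounded measures, to $\mu$ and $\mu_{,x}$. Let $\M_\infty$ be the set of bounded positive measures $\mu$ on $(-1,1)\times\R$ whose first marginal is $2x_+\mathcal L^1$, and for which $\mu_{,x}$ is a bounded measure with $\mu_{,x}\ll\mu$. Set
\[
\F_\infty(\mu):=\int\Big[k^2+\frac1{4k^2}\Big(\frac{\di\mu_{,x}}{\di\mu}\Big)^2\Big]\di\mu,\qquad\sigma:=\inf_{\M_\infty}\F_\infty .
\]
We use the following results from \cite[Sections 2 and 6]{BM}.

\begin{theorem}[Bella--Marziani]\label{thm:BM}
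\begin{itemize}
\item[$a)$] Every sequence with $L\to\infty$ and bounded $\F_L$ has a subsequence that converges to an element of $\M_\infty$, and $\F_L$ $\Gamma$-converges to $\F_\infty$.
\item[$b)$] If $\F_\infty(\mu)<\infty$ and $\varpi$ is the second marginal of $\mu$, then $\di\mu=g_k(x)\dx\di\varpi(k)$, where $g_k\in W^{1,1}(0,1)$ and $g_k'=\frac{\di\mu_{,x}}{\di\mu}g_k$ for $\varpi$-a.e.\ $k$.
\end{itemize}
\end{theorem}

We first describe the minimizers of the limit.

\begin{theorem}[Minimizers of $\F_\infty$]\label{thm:min}
There are numbers $0<k_1<k_2<\dots\to\infty$ and functions $\phi_j\in C^1([0,1])\cap C^\infty((0,1])$, positive on $(0,1]$, with $\phi_j(0)=0<\phi_j'(0)$ and $\sum_j\phi_j^2=2x$, such that the following holds.
\begin{itemize}
\item[$a)$] $($Uniqueness$)$. Extend the $\phi_j$ by zero to $x<0$. The minimizers of $\F_\infty$ are exactly the measures
\begin{equation}\label{minimizers}
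\mu=\sum_j\phi_j^2\,\mathcal L^1\times\big(\theta_j\delta_{k_j}+(1-\theta_j)\delta_{-k_j}\big),\qquad\theta_j\in[0,1].
\end{equation}
\item[$b)$] $($Self-similarity$)$. As $x\searrow0$, the probability measures
\[
\nu_x:=\frac1{2x}\sum_j\phi_j^2(x)\,\delta_{k_j^2x}
\]
converge weakly to $2e^{-2r}\di r$ on $(0,\infty)$. Moreover $k_{j+1}/k_j\to1$.
\end{itemize}
\end{theorem}

The parameters $\theta_j$ only describe how a mode is split between sine and cosine. Now define
\begin{equation}\label{gamma}
\gamma:=\frac1\kappa\sum_jk_j^{-8/3}\phi_j'(0)^2,\qquad \G_L:=L^{2/3}(\F_L-\sigma).
\end{equation}
The series converges by \eqref{slopes} below.

\begin{theorem}[Second-order $\Gamma$-convergence]\label{thm:main}
As $L\to\infty$ the following holds.
\begin{itemize}
\item[$a)$] $($Compactness$)$. Every sequence with $\sup_L\G_L(w^L,u^L)<\infty$ has a subsequence that converges to one of the measures \eqref{minimizers}.
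\item[$b)$] $($$\Gamma$-convergence$)$. $\G_L$ $\Gamma$-converges to the functional that equals $-\gamma$ on the measures \eqref{minimizers} and $+\infty$ elsewhere. Moreover
\[
\inf\F_L=\sigma-\gamma L^{-2/3}+o(L^{-2/3}).
\]
\item[$c)$] $($Boundary layer$)$. If $\G_L(w^L,u^L)\to-\gamma$, then
\begin{equation}\label{layer}
L^{4/3}\fint_{-L}^L(u^L_{,y})^2(-L^{-2/3}t,y)\dy\;\longrightarrow\;\sum_jk_j^{-4/3}\phi_j'(0)^2\,\frac{\Ai(k_j^{2/3}t)^2}{\Ai'(0)^2}
\end{equation}
in $L^1((0,\infty);t\dt)$, where the left-hand side is set to zero for $t>L^{2/3}$.
\end{itemize}
\end{theorem}

\section{Preliminaries}\label{sec:prel}

We work with the variable $s=k^2$. Let $\V:=\{\phi\in W^{1,2}(0,1):\phi(0)=0\}$ and
\[
Q_s(\phi):=\int_0^1\big(s^{-1}\phi'^2+s\phi^2\big)\dx .
\]
For $\phi\in\V$ we have $\phi^2(x)\le2\|\phi\|\|\phi'\|$ and $\phi^2(x)\le x\|\phi'\|^2$. Hence
\begin{equation}\label{elementary}
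\phi^2(x)\le(1\wedge sx)\,Q_s(\phi),\qquad\|\phi\|^2\le(s\wedge s^{-1})\,Q_s(\phi).
\end{equation}
A \emph{configuration} is a countable family of pairs $(s_i,\phi_i)\in(0,\infty)\times\V$. Its \emph{energy} is $\sum_iQ_{s_i}(\phi_i)$ and its \emph{density} is $\sum_i\phi_i^2$. Let $p(f)$ be the infimum of the energies of configurations with density at least $f$, and put $\sigma_0:=p(2x)$. We will see that $\sigma_0=\sigma$.

\begin{lemma}[The multiplier]\label{lem:mult}
We have $\sigma_0<\infty$, and there is a positive Radon measure $\lambda$ on $(0,1]$ with
\begin{equation}\label{dual}
\lambda(2x)=\sigma_0,\qquad\lambda(\phi^2)\le Q_s(\phi)\quad\text{for all }s>0,\ \phi\in\V,
\end{equation}
and $\int_{(0,\delta]}x\di\lambda\lesssim\delta$ for all $\delta\in(0,1]$.
\end{lemma}

\begin{proof}
Let $X$ be the space of $f\in C([0,1])$ for which $f/x$ is bounded. It contains $\phi^2$ for every $\phi\in\V$. Take $\zeta\in C_c^\infty(1/4,2)$ equal to $1$ on $[1/2,1]$. The pairs $(2^n,2^{-n/2}\zeta(2^nx))$, $n\ge N$, have total energy $\lesssim2^{-N}$ and density at least $x$ on $[0,2^{-N}]$. Therefore
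\begin{equation}\label{psmall}
p(f)\lesssim\delta\sup|f/x|\quad\text{if $f\in X$ is supported in }[0,\delta].
\end{equation}
So $p$ is a finite sublinear functional on $X$, and it vanishes on nonpositive functions. By the Hahn--Banach theorem there is a linear $\Lambda\le p$ with $\Lambda(2x)=\sigma_0$, and $\Lambda$ is positive. On $C_c((0,1])$ it is represented by a measure $\lambda$. By \eqref{psmall} and a cut-off argument, the representation holds on all of $X$ and the last bound follows. Finally $\lambda(\phi^2)\le p(\phi^2)\le Q_s(\phi)$.
\end{proof}

Fix such a $\lambda$ and set $m:=\lambda(\{1\})$. A \emph{ground state} at $s$ is a function $\phi\in\V\setminus\{0\}$ with $Q_s(\phi)=\lambda(\phi^2)$. Let $\Sigma$ be the set of those $s>0$ at which a ground state exists.

\begin{lemma}[Ground states]\label{lem:ground}
Every bounded subset of $\Sigma$ is finite. For $s\in\Sigma$ the ground states are the multiples of one function $\psi_s$, which is positive on $(0,1]$ and satisfies
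\begin{gather}
\psi_s''=s^2\psi_s-s\psi_s\lambda\ \text{ in }(0,1),\qquad\psi_s'(0)=1,\qquad\psi_s'(1-)=sm\psi_s(1),\label{EL}\\
|\psi_s(x)/x-1|\le e^{C(sx+s^2x^2)}-1,\label{volterra}\\
-s\psi_s\le\psi_s'\le(s+1/x)\psi_s\quad\text{a.e.}\label{logder}
\end{gather}
\end{lemma}

\begin{proof}
A ground state $\phi$ minimizes the nonnegative quadratic form $Q_s(\phi)-\lambda(\phi^2)$. It therefore satisfies the equation in \eqref{EL} and the boundary condition at $1$. Since $|\phi|\le C\sqrt x$, the measure $\phi\lambda$ is finite. Thus $\phi'\in BV$, and $\phi$ solves
\[
\phi(x)=\phi'(0)\,x+\int_{(0,x)}(x-t)\phi(t)\big(s^2\dt-s\di\lambda(t)\big).
\]
For $\phi/x$ this is a Volterra equation whose kernel is dominated by the finite measure $t(|s|^2\dt+|s|\di\lambda)$. For every $s\in\mathbb C$, Picard iteration gives a unique solution $\psi_s$ with $\psi_s/x$ bounded and slope $1$ at the origin. It is entire in $s$, and the $n$-th term of the iteration for $\psi_s/x$ is bounded by $C^n(|s|x+|s|^2x^2)^n/n!$. This gives \eqref{volterra}. The boundary condition at $1$ says that the entire function
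\[
s\mapsto1+\int_{(0,1]}\psi_s\,(s^2\dt-s\di\lambda)
\]
vanishes. Its value at $s=0$ is $1$, so it has finitely many zeros in each bounded set.

If $\phi$ is a ground state then so is $|\phi|$. Hence $\psi_s\ge0$ for $s\in\Sigma$. By \eqref{EL}, the functions $e^{-sx}(\psi_s'+s\psi_s)$ and $\psi_s'\sinh(sx)-s\psi_s\cosh(sx)$ are nonincreasing. The first is nonnegative at $1-$ and the second vanishes at $0$. This proves \eqref{logder}. In particular $e^{sx}\psi_s$ is nondecreasing, so $\psi_s>0$ on $(0,1]$.
\end{proof}

Let $Z:=\{(s,\phi)\in(0,\infty)\times\V:Q_s(\phi)\le1\}$, with the topology of $\R\times C([0,1])$. By the Arzel\`a--Ascoli theorem, $Z\cap\{s\in K\}$ is compact for every compact $K\subset(0,\infty)$.

\begin{lemma}[Minimizing configurations]\label{lem:comp}
Let $(s_i^n,\phi_i^n)_i$ be configurations with energies at most $\sigma_0+o(1)$, whose densities $B_n$ satisfy $(2x-B_n)_+\to0$ in $L^1(0,1)$. Then there are a subsequence and numbers $c_s\ge0$ with
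\begin{equation}\label{weights}
\sum_{s\in\Sigma}c_s\psi_s^2=2x\quad\text{on }[0,1]
\end{equation}
and with the following property. Let $K\subset(0,\infty)$ be a compact interval with endpoints outside $\Sigma$. Let $G$ be continuous on $Z$ and satisfy $G(s,t\phi)=t^2G(s,\phi)$ for all $t\in\R$. Then
\begin{equation}\label{Gconv}
\sum_{s_i^n\in K}G(s_i^n,\phi_i^n)\longrightarrow\sum_{s\in\Sigma\cap K}c_sG(s,\psi_s).
\end{equation}
\end{lemma}

\begin{proof}
For each pair $(s,\phi)$ of the $n$-th configuration with $\phi\ne0$, place the mass $Q_s(\phi)$ at the point $(s,\phi/\sqrt{Q_s(\phi)})$. This defines measures $\Pi_n$ on $Z$. A subsequence converges vaguely to a measure $\Pi$ with $\Pi(Z)\le\sigma_0$. By \eqref{elementary}, the function $B(x):=\int\phi^2(x)\di\Pi$ is continuous, and $(s,\phi)\mapsto\int f\phi^2\dx$ belongs to $C_0(Z)$ for bounded $f$. Hence $B\ge2x$, and
\[
\sigma_0=\lambda(2x)\le\lambda(B)=\int\lambda(\phi^2)\di\Pi\le\int Q_s(\phi)\di\Pi\le\sigma_0 .
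\]
All these inequalities are equalities. So $\Pi$ is carried by the normalized ground states, which gives $B=\sum c_s\psi_s^2$ and \eqref{Gconv}. Also $B=2x$ on the support of $\lambda$.

Suppose that $I$ is a component of $\{B>2x\}$, with endpoints $a<b$. Then $B(a)=2a$ and $\lambda(I)=0$. Each $\psi_s^2$ is convex on $I$ by \eqref{EL}, and so is $B$. This rules out $B(b)=2b$, so $b=1\in I$ and $m=0$. But then $\psi_s'(1)=0$, so each $\psi_s^2$ is nonincreasing on $I$. Thus $B(1)\le2a<2$, a contradiction.
\end{proof}

Applying the lemma to a minimizing sequence for $p(2x)$, we see that \eqref{weights} has a nonnegative solution. Given any such solution, let $s_1<s_2<\dots$ be the points where $c_s>0$, and put
\[
k_j:=\sqrt{s_j},\qquad\phi_j:=\sqrt{c_{s_j}}\,\psi_{s_j},\qquad P:=\sum_js_j\phi_j^2,\qquad H:=\sum_j\big(\phi_j'^2+s_j^2\phi_j^2\big).
\]
There are infinitely many $s_j$, since a finite sum in \eqref{weights} would be $O(x^2)$. Also $\sum_jQ_{s_j}(\phi_j)=\lambda(2x)=\sigma_0$.

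\begin{lemma}[Decay and regularity]\label{lem:reg}
For $S>0$ and $x\in(0,1]$,
\begin{gather}
\sum_{s_j\le S}\phi_j'(0)^2\lesssim S,\label{slopes}\\
\sum_je^{cs_jx}\phi_j^2(x)\lesssim x.\label{decay}
\end{gather}
Moreover $1\lesssim P\lesssim1$, and $\lambda=V\mathcal L^1+m\delta_1$ with $0<m<1$ and $V=H/P\in C^\infty((0,1])$. For each $n\ge0$, with constants depending on $n$,
\begin{gather}
|V^{(n)}|\lesssim x^{-1-n},\qquad|\phi_j^{(n)}|\lesssim(s_j+1/x)^n\phi_j,\label{symbols}\\
\sum_js_j^{-3/4}(s_j+1/x)^{2n}\phi_j^2\lesssim x^{7/4-2n}.\label{weighted}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{volterra} there is $c_0\in(0,\min\Sigma)$ such that $\psi_s(x)\ge x/2$ for $sx\le c_0$. For $S\ge c_0$, evaluating \eqref{weights} at $x=c_0/S$ gives \eqref{slopes}. For $S<c_0$ the sum is empty.

Extend each $\phi_j$ evenly across $x=1$, and let $\tilde\lambda$ be the sum of $\lambda$ and its mirror image. The equation in \eqref{EL} then holds on $(0,2)$ with $\tilde\lambda$ in place of $\lambda$. Let $I\Subset(0,2)$ be an open interval and let $\zeta$ be Lipschitz and zero outside $I$. Put $N_j:=\int((\zeta\phi_j)')^2+s_j^2(\zeta\phi_j)^2\dx$. Testing the equation with $\zeta^2\phi_j$ gives $N_j-s_j\tilde\lambda(\zeta^2\phi_j^2)=\int\zeta'^2\phi_j^2\dx$. Since $2s_j\sup(\zeta\phi_j)^2\le N_j$, we obtain
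\begin{equation}\label{IMS}
\big(1-\tfrac12\tilde\lambda(I)\big)N_j\le\int\zeta'^2\phi_j^2\dx .
\end{equation}

\noindent\textit{Step 1: we show that $\lambda(I_0)\ge c_1>0$ for $I_0=(x_0/2,3x_0/4)$ and all $x_0\in(0,1]$.}
We may assume $\lambda(I_0)\le1$. Then \eqref{IMS} gives $\sum_jN_j\le(1+\lambda(I_0))\int2x\zeta'^2\dx$. The vector $(\zeta\phi_j)_j$ has $\ell^2$-norm $|\zeta|\sqrt{2x}$, so
\[
\sum_jN_j\ge\int\big((\zeta\sqrt{2x})'\big)^2\dx=\int\Big(2x\zeta'^2+\frac{\zeta^2}{2x}\Big)\dx .
\]
Thus $\lambda(I_0)\ge\int\frac{\zeta^2}{2x}\dx\big/\int2x\zeta'^2\dx$. This quotient is invariant under dilations, which proves the claim.

\medskip\noindent\textit{Step 2: we find $\eps,b>0$ such that $\tilde\lambda(I)\le2-8b^2$ for $I=(x_0-\eps x_0,x_0+\eps x_0)$ and all $x_0\in(0,1]$.}
Let $s=M/x_0$ and
\[
f(x):=\frac{\sinh\big(s(x_0-|x-x_0|)_+\big)}{\sinh M}.
\]
Applying \eqref{dual} on both halves of $(0,2)$ gives $\tilde\lambda(f^2)\le\int_0^2(s^{-1}f'^2+sf^2)\dx=2\coth M$. On $I_0$ we have $f^2\ge e^{-M}/4$. For $\eps<1/4$ it follows that
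\[
\tilde\lambda(I)\,\frac{\sinh^2((1-\eps)M)}{\sinh^2M}\le2\coth M-\frac{c_1}4e^{-M}.
\]
Since $\coth M=1+O(e^{-2M})$, we can fix $M$ so that the right-hand side is less than $2$. We then take $\eps$ small. The case $x_0=1$ shows that $m<1$.

\medskip\noindent\textit{Step 3: we show \eqref{decay} and \eqref{weighted}.}
We use Agmon's method \cite{Ag}. On the interval $I$ of Step~2 take $\zeta=e^{bs_j\operatorname{dist}(x,\partial I)}-1$, so that $\zeta'^2\le2b^2s_j^2(1+\zeta^2)$. Then \eqref{IMS} yields $N_j\le s_j^2\int_I\phi_j^2\dx$, and therefore
\[
(e^{b\eps s_jx_0}-1)^2\phi_j^2(x_0)\le s_j\int_I\phi_j^2\dx .
\]
If $s_jx_0\ge1$, this implies $e^{b\eps s_jx_0}\phi_j^2(x_0)\lesssim x_0^{-1}\int_I\phi_j^2\dx$. Summing over $j$, and using \eqref{weights} also for the terms with $s_jx_0<1$, we get \eqref{decay}.

In \eqref{weighted}, the terms with $s_jx>1$ are controlled by \eqref{decay}. For $s_jx\le1$ we have $\phi_j\lesssim\phi_j'(0)x$ by \eqref{volterra}, and dyadic summation of \eqref{slopes} gives $\sum_{s_j\le1/x}s_j^{-3/4}\phi_j'(0)^2\lesssim x^{-1/4}$.

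\medskip\noindent\textit{Step 4: regularity.}
By \eqref{decay} and \eqref{logder}, the series $P$ and $H$ converge locally uniformly in $(0,1]$, with $P\lesssim1$ and $H\lesssim1/x$. For small fixed $c>0$, \eqref{volterra} and \eqref{slopes} give $\sum_{s_j\le c/x}\phi_j^2\le x$. The other modes therefore carry density at least $x$, and $P\ge c$.

Summing the identities $(\phi_j^2/2)''=\phi_j'^2+s_j^2\phi_j^2-s_j\phi_j^2\lambda$ gives $P\lambda=H\mathcal L^1$ on $(0,1)$. So $\lambda$ has density $V=H/P\lesssim1/x$ there. It follows that $\phi_j''=(s_j^2-s_jV)\phi_j$ is bounded, and that $V$ is continuous on $(0,1]$.

Suppose that $V\in C^n((0,1])$ satisfies \eqref{symbols} up to order $n$. The equation and \eqref{logder} give the bounds on $\phi_j$ up to order $n+2$. By \eqref{decay}, the series $P$ and $H$ can then be differentiated $n+1$ times, with $|P^{(i)}|\lesssim x^{-i}$ and $|H^{(i)}|\lesssim x^{-1-i}$. This gives the bound on $V^{(n+1)}$ and closes the induction. Finally $1=\sum_j\phi_j\phi_j'(1)=mP(1)$, so $m>0$.
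\end{proof}

\begin{prop}[Uniqueness]\label{prop:unique}
Equation \eqref{weights} has exactly one nonnegative solution. Moreover $\sigma=\sigma_0$, and Theorem~\ref{thm:min}~$a)$ holds.
\end{prop}

\begin{proof}
Let $(c_s)$ and $(\bar c_s)$ be two solutions, and set $\xi:=\sum_s(c_s-\bar c_s)\psi_s^2(1)\delta_s$. Lemma~\ref{lem:reg} applies to both. So $\int e^{cs}\di|\xi|<\infty$, and the identity $\sum_s(c_s-\bar c_s)\psi_s^2=0$ can be differentiated term by term at $x=1$.

By \eqref{EL} we have $(\psi_s^2)^{(n)}(1)=p_n(s)\psi_s^2(1)$, where $p_n$ is a polynomial of degree at most $n$. The coefficient of $s^n$ does not involve $V$. It can therefore be read off from the case $V=0$, in which, with $t=x-1$,
\[
\frac{\psi_s^2(x)}{\psi_s^2(1)}=\frac{1-m^2}2+\frac{1+m^2}2\cosh(2st)+m\sinh(2st).
\]
The coefficient is $1$ for $n=0$, $2^nm$ for odd $n$, and $2^{n-1}(1+m^2)$ for even $n\ge2$. Since $m>0$, each $p_n$ has degree exactly $n$. From $\xi(p_n)=0$ for all $n$ we conclude that all moments of $\xi$ vanish. The Fourier transform of $\xi$ is analytic in a strip, so $\xi=0$.

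The measures \eqref{minimizers} belong to $\M_\infty$ and have energy $\sum_jQ_{s_j}(\phi_j)=\sigma_0$. Conversely, let $\F_\infty(\mu)<\infty$, and take $g_k$ and $\varpi$ from Theorem~\ref{thm:BM}~$b)$. Then $\int g_k(x)\di\varpi=2x$ for a.e.\ $x$, and Fatou's lemma gives $g_k(0)=0$ for $\varpi$-a.e.\ $k$. There is no atom of $\varpi$ at $k=0$, since finite energy would force $g_0$ to be constant, hence zero. Thus $\sqrt{g_k}\in\V$ and $\F_\infty(\mu)=\int Q_{k^2}(\sqrt{g_k})\di\varpi$. By \eqref{elementary}, $\int g_k(x)\di\varpi$ is continuous in $x$, so it equals $2x$ everywhere. Now \eqref{dual} gives
\[
\F_\infty(\mu)\ge\int\lambda(g_k)\di\varpi=\lambda(2x)=\sigma_0 .
\]
Equality forces $\sqrt{g_k}$ to be a ground state at $k^2$ for $\varpi$-a.e.\ $k$. By Lemma~\ref{lem:ground} and the first part of the proof, $\mu$ then has the form \eqref{minimizers}.
\end{proof}

In particular, \eqref{Gconv} holds without passing to a subsequence, and its limit is $\sum_{s_j\in K}G(s_j,\phi_j)$.

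We end with the variational characterization of the Airy function. For $0<\rho\le\infty$ let
\begin{equation}\label{airy}
\kappa(\rho):=\min\Big\{\int_0^\rho(f'^2+tf^2)\dt:\ f(0)=1\Big\},
\end{equation}
and let $A_\rho$ be the minimizer, extended by zero. Since $A''=tA$, we have $A_\infty=A$ and $\kappa(\infty)=\kappa$. The function $\kappa(\rho)$ is positive and increasing, and it tends to $\kappa$ by weak lower semicontinuity. By minimality of $A_\rho$, the integral in \eqref{airy} for $f=A-A_\rho$ is at most $\kappa-\kappa(\rho)$. Hence $A_\rho\to A$ in $L^2(t\dt)$.

\section{Compactness and lower bound}\label{sec:lower}

If $\G_L(w^L,u^L)$ is bounded above, then $\limsup\F_L(w^L,u^L)\le\sigma$. So Theorem~\ref{thm:main}~$a)$ follows from Theorem~\ref{thm:BM} and Proposition~\ref{prop:unique}. It also follows that $\G_L\to+\infty$ along every sequence whose limit is not a minimizer. The remaining lower bound is the following.

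\begin{prop}[Lower bound]\label{prop:lower}
Every sequence satisfies $\liminf_{L\to\infty}\G_L(w^L,u^L)\ge-\gamma$. If $\G_L(w^L,u^L)\to-\gamma$, then \eqref{layer} holds.
\end{prop}

\begin{proof}
We may assume $\G_L(w^L,u^L)\le C$ and $L$ large. For $k\in\frac\pi L\mathbb Z\setminus\{0\}$ write $s=k^2$ and $\varphi_k:=|k|a_k$. Put $B:=\sum_k\varphi_k^2=\fint(u^L_{,y})^2\dy$.

\medskip\noindent\textit{Step 1: reduction to a scalar problem.}
By Jensen's inequality and the periodicity of $w_2$, the second square in \eqref{FL} contributes at least $L^2\int_{-1}^1(B/2-x)^2\dx$. For $x<0$ we have $(B/2-x)^2\ge x^2+|x|B$. Hence
\begin{equation}\label{scalar}
\F_L\ge\sum_k\big[W_s(\varphi_k)+Q_s(\varphi_k)\big]+\frac{L^2}4\|B-2x\|^2,
\end{equation}
where
\[
W_s(f):=\int_{-1}^0\big(s^{-1}f'^2+L^2|x|f^2\big)\dx .
\]
In particular $\|B-2x\|\lesssim1/L$. Let $\rho:=(sL^2)^{1/3}\ge1$. Under the condition $f(0)=1$, the form $W_s$ is minimized by $f_s(x):=A_\rho(-\rho x)$, with value
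\begin{equation}\label{omega}
\omega_s=\kappa(\rho)(L/s)^{2/3}\gtrsim(L/s)^{2/3}.
\end{equation}
With $\beta_k:=\varphi_k(0)$ we therefore have, for every $T\in\R$,
\begin{equation}\label{wall}
W_s(\varphi_k)\ge\omega_s\beta_k^2,\qquad W_s(\varphi_k)-2\beta_kT=W_s\Big(\varphi_k-\frac T{\omega_s}f_s\Big)-\frac{T^2}{\omega_s}.
\end{equation}

\noindent\textit{Step 2: regularization of the multiplier.}
Let $\ell:=L^{-3/4}$, and define $V_L(x):=\ell^{-1}\lambda((x,x+\ell]\cap(0,1])$ on $(\ell,1)$ and $V_L:=0$ on $(0,\ell]$. Then
\begin{equation}\label{VL}
\int_0^1fV_L\dx=\fint_0^\ell\int_{(\ell+\tau,1]}f(z-\tau)\di\lambda(z)\di\tau,\qquad V_L\le\frac Cx\chi_{(\ell,1)}+\frac m\ell\chi_{(1-\ell,1)}.
\end{equation}
Applying \eqref{dual} to the translates $\phi((\cdot-\tau)_+)$ shows that
\[
\mathcal D_s(\phi):=Q_s(\phi)-\int_0^1V_L\phi^2\dx\ge0\quad\text{for }\phi\in\V .
\]
From \eqref{VL} we also get $\int2xV_L\dx\ge\sigma-C\ell\log L$, $\int V_L\dx\lesssim\log L$ and $\|V_L\|^2\lesssim1/\ell$. Set
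\[
I_k:=W_s(\varphi_k)+Q_s(\varphi_k)-\int_0^1V_L\varphi_k^2\dx .
\]
Since $V_L(B-2x)+\frac{L^2}4(B-2x)^2\ge-L^{-2}V_L^2$, inequality \eqref{scalar} gives
\begin{equation}\label{sumI}
L^{2/3}\sum_kI_k\le\G_L+o(1).
\end{equation}

We need two consequences of $m<1$. First, every $\phi\in W^{1,2}(0,1)$ satisfies $\sup\phi^2\le(1+1/s)Q_s(\phi)$. Thus $\int V_L\phi^2\dx\le\big(\frac C{\ell s}+m+\frac ms\big)Q_s(\phi)$, and there is $s_*=C/\ell$ such that
\begin{equation}\label{high}
I_k\ge W_s(\varphi_k)\quad\text{if }s\ge s_* .
\end{equation}
Second, let $\phi\in\V$ and $M>1$. By \eqref{elementary}, each of the regions $x<1/(Ms)$ and $x>M/s$ contributes at most $Q_s(\phi)/M$ to $\int\phi^2/x\dx$. Hence
\[
\int_0^1V_L\phi^2\dx\le\Big(m+\frac CM\Big)Q_s(\phi)+CMs\int_0^{1\wedge M/s}\phi^2\dx .
\]
Fixing $M$ large, we obtain
\begin{equation}\label{garding}
Q_s(\phi)\lesssim\mathcal D_s(\phi)+s\int_0^{1\wedge M/s}\phi^2\dx .
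\end{equation}

\noindent\textit{Step 3: estimate of one mode.}
Let $e_s(x):=\cosh(s(1-x))/\cosh s\le1\wedge2e^{-sx}$. This function is $Q_s$-orthogonal to $\V$. So $\tilde\varphi_k:=\varphi_k-\beta_ke_s\in\V$ satisfies $Q_s(\tilde\varphi_k)\le Q_s(\varphi_k)$. Define
\[
T_k:=\int_0^1V_Le_s\tilde\varphi_k\dx .
\]
For $s<s_*$ we have $\omega_s\gtrsim L^{1/6}$. Expanding $\varphi_k^2$ and using \eqref{wall}, we get
\begin{equation}\label{fine}
I_k\ge(1-CL^{-1/6}\log L)W_s(\varphi_k)-2\beta_kT_k+\mathcal D_s(\tilde\varphi_k).
\end{equation}
By \eqref{elementary} and \eqref{VL},
\[
|T_k|\lesssim\Big(1+\int_0^1e^{-sx}\sqrt{s/x}\dx\Big)Q_s(\tilde\varphi_k)^{1/2}\lesssim Q_s(\tilde\varphi_k)^{1/2}.
\]
Thus \eqref{garding} yields $T_k^2\lesssim\mathcal D_s(\tilde\varphi_k)+\beta_k^2+s\int_0^{1\wedge M/s}\varphi_k^2\dx$. We insert $2|\beta_kT_k|\le\frac14W_s(\varphi_k)+4T_k^2/\omega_s$ into \eqref{fine}. Since $\omega_s\gtrsim L^{1/6}$, the terms with $\mathcal D_s$ and $\beta_k^2$ are absorbed, and for $s<s_*$
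\begin{equation}\label{crude}
I_k\ge\frac12W_s(\varphi_k)-CL^{-2/3}r_k,\qquad r_k:=s^{5/3}\int_0^{1\wedge M/s}\varphi_k^2\dx .
\end{equation}

\noindent\textit{Step 4: summation.}
For $S\ge1$, the bound $\|B-2x\|\lesssim1/L$ and the Cauchy--Schwarz inequality give
\[
\sum_{S<s<s_*}r_k\le\int_0^{1\wedge M/S}\Big(s_*\wedge\frac Mx\Big)^{5/3}B\dx\lesssim S^{-1/3}+\frac{s_*^{7/6}}L\lesssim S^{-1/3}+L^{-1/8}.
\]
Also $\sum_{s\le1/S}r_k\lesssim S^{-5/3}$. With $S=1$, \eqref{sumI}, \eqref{high} and \eqref{crude} show that $\sum_kW_s(\varphi_k)\lesssim L^{-2/3}$.

Now fix $K=[1/S,S]$ with endpoints outside $\Sigma$. For $s\in K$ we use \eqref{fine} and \eqref{wall}. For the other modes we use \eqref{high} and \eqref{crude}. The result is
\begin{equation}\label{master}
\G_L\ge-\sum_{s\in K}\frac{s^{2/3}T_k^2}{\kappa(\rho)}+\mathcal R_L-CS^{-1/3}-o(1),
\end{equation}
where
\[
\mathcal R_L:=L^{2/3}\sum_{s\in K}W_s\Big(\varphi_k-\frac{T_k}{\omega_s}f_s\Big)+\frac{L^{2/3}}2\sum_{s\notin K}W_s(\varphi_k)\ge0 .
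\]
The configuration $(k^2,\tilde\varphi_k)_k$ has energy at most $\F_L\le\sigma+o(1)$. Its density tends to $2x$ in $L^1$, because $\|e_s\|^2\lesssim s^{-2/3}$ and so
\[
\sum_k\beta_k^2\|e_s\|^2\lesssim L^{-2/3}\sum_kW_s(\varphi_k)\to0 .
\]
Hence Lemma~\ref{lem:comp} applies. The functional $(s,\phi)\mapsto\lambda(e_s\phi)$ is continuous on $Z$ by dominated convergence. For $s\in K$, \eqref{VL} and the H\"older continuity of $\tilde\varphi_k$ give
\[
|T_k-\lambda(e_s\tilde\varphi_k)|\le C_K\sqrt\ell\,\log L\;Q_s(\tilde\varphi_k)^{1/2}.
\]
Multiplying \eqref{EL} by $e_s$ and integrating by parts, we find $\lambda(e_{s_j}\phi_j)=\phi_j'(0)/s_j$. Therefore, for every $g\in C((0,\infty))$,
\begin{equation}\label{Tconv}
\sum_{s\in K}g(s)T_k^2\longrightarrow\sum_{s_j\in K}g(s_j)s_j^{-2}\phi_j'(0)^2 .
\end{equation}
Since $\kappa(\rho)\to\kappa$ uniformly on $K$, \eqref{master} implies $\liminf\G_L\ge-\gamma-CS^{-1/3}$. Letting $S\to\infty$ proves the lower bound.

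\medskip\noindent\textit{Step 5: the boundary layer.}
If $\G_L\to-\gamma$, then \eqref{master} gives $\limsup\mathcal R_L\lesssim S^{-1/3}$. Write $\hat f(t):=L^{2/3}f(-L^{-2/3}t)$, extended by zero. Then $\int t\hat f^2\dt\le L^{2/3}W_s(f)$. Moreover, uniformly for $s\in K$,
\[
\frac{\hat f_s}{\omega_s}=\frac{s^{2/3}}{\kappa(\rho)}A_\rho(s^{1/3}t)\longrightarrow\frac{s^{2/3}}\kappa A(s^{1/3}t)\quad\text{in }L^2(t\dt).
\]
The left-hand side of \eqref{layer} is $\sum_k\hat\varphi_k^2$. By the Cauchy--Schwarz inequality, its distance in $L^1(t\dt)$ from
\[
\kappa^{-2}\sum_{s\in K}s^{4/3}T_k^2A(s^{1/3}t)^2
\]
is at most $CS^{-1/6}+o(1)$. By \eqref{Tconv} and dominated convergence, this sum tends to the part $s_j\in K$ of the series in \eqref{layer}. That series converges in $L^1(t\dt)$ because $\gamma<\infty$. We conclude by letting $S\to\infty$.
\end{proof}

\section{Upper bound}\label{sec:upper}

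The next proposition, together with Section~\ref{sec:lower}, completes the proof of Theorem~\ref{thm:main}.

\begin{prop}[Upper bound]\label{prop:upper}
For every $\mu$ of the form \eqref{minimizers} there are $(w^L,u^L)$ converging to $\mu$ with $\limsup_{L\to\infty}\G_L(w^L,u^L)\le-\gamma$.
\end{prop}

\begin{proof}
Fix $J\in\mathbb N$, and let $\gamma_J$ be the $J$-th partial sum in \eqref{gamma}. Set
\[
\tau:=\sum_{j>J}Q_{s_j}(\phi_j),\qquad\eta:=\tau^{-1/6}L^{-1/3},\qquad\delta:=L^{-1/2}.
\]
We take $L$ large depending on $J$. The constants $C_J$ and the terms $o(\cdot)$ may depend on $J$. The constants $C$ and those in $\lesssim$ do not.

\medskip\noindent\textit{Step 1: the frequencies.}
For $i\le J$, let $q_i$ be a point of $\frac\pi L\mathbb Z$ nearest to $k_i$, and let $\mathcal B_i:=\{i\}$. For $i=J+1+n$ with $n\ge0$, let $q_i$ be a point of $\frac\pi L\mathbb Z$ nearest to $(1+\eta)^nk_{J+1}$, and let
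\[
\mathcal B_i:=\big\{j:\ (1+\eta)^n\le k_j/k_{J+1}<(1+\eta)^{n+1}\big\}.
\]
Since $1/L\ll\eta\ll1$, and $k_1,\dots,k_{J+1}$ are distinct,
\begin{equation}\label{separated}
q_1\ge k_1/2,\qquad q_{i+1}\ge(1+\eta/2)q_i,\qquad|q_i/k_j-1|\le2\eta\quad\text{for }j\in\mathcal B_i .
\end{equation}
Put $\bar\phi_i:=(\sum_{j\in\mathcal B_i}\phi_j^2)^{1/2}$. Then $\sum_i\bar\phi_i^2=2x$ and $\bar\phi_i'^2\le\sum_{j\in\mathcal B_i}\phi_j'^2$. Differentiating $\bar\phi_i^2$ twice and using \eqref{symbols}, we get
\begin{equation}\label{merged}
|\bar\phi_i^{(n)}|\lesssim(q_i^2+1/x)^n\bar\phi_i,\qquad n=0,1,2 .
\end{equation}
By \eqref{dual}, the map $s\mapsto Q_s(\phi_j)$ is minimal at $s_j$. This is the equipartition property of \cite{BM}, and it gives $Q_s(\phi_j)=\frac12(s/s_j+s_j/s)Q_{s_j}(\phi_j)$. Therefore
\begin{equation}\label{mergecost}
\sum_iQ_{q_i^2}(\bar\phi_i)\le\sigma+C\eta^2\tau+C_JL^{-2}.
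\end{equation}

\noindent\textit{Step 2: the displacement.}
Let $\zeta\colon\R\to[0,1]$ be smooth, with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. For $i>J$ let $\varphi_i(x):=(1-\zeta(Lx))\bar\phi_i(x)$, extended by zero to $x<0$. For $i\le J$ let $\rho_i:=(q_iL)^{2/3}$, $\beta_i:=\phi_i'(0)/(\kappa\rho_i)$, and
\[
\varphi_i(x):=\begin{cases}\beta_iA(-\rho_ix)&\text{if }x<0,\\ \phi_i(x)+\beta_i\zeta(x/\delta)&\text{if }x\ge0.\end{cases}
\]
The values and the first derivatives match at $0$, so $\varphi_i\in W^{2,\infty}(-1,1)$. Choose $\vartheta_i$ with $\cos^2\vartheta_i=\theta_i$ for $i\le J$, and $\vartheta_i=0$ for $i>J$. With $a_i:=\varphi_i/q_i$ define
\[
u:=\sqrt2\sum_ia_i(x)\sin(q_iy+\vartheta_i),\qquad B:=\fint_{-L}^Lu_{,y}^2\dy=\sum_i\varphi_i^2 .
\]
Let $\partial_y^{-1}$ denote the periodic primitive with zero mean, and set
\[
w_2:=-\frac12\partial_y^{-1}(u_{,y}^2-B),\qquad w_1:=x-\frac1{L^2}\partial_y^{-1}(w_{2,x}+u_{,x}u_{,y})-\frac1{2L^2}\int_0^x\fint_{-L}^Lu_{,x}^2\dy\dx' .
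\]
The function $w_1$ is well defined because the phases are constant, so that $\fint u_{,x}u_{,y}\dy=0$. For fixed $L$, the $W^{2,\infty}$-norms of the $a_i$ decay exponentially in $q_i^2$ by \eqref{decay} and \eqref{merged}. Thus $(w,u)$ is admissible.

The third square in \eqref{FL} vanishes, and $w_{2,y}+u_{,y}^2/2=B/2$. With $R:=L^2(w_{1,x}-1)+u_{,x}^2/2$ we obtain
\begin{equation}\label{split}
\begin{split}
\F_L(w,u)={}&\sum_i\int_{-1}^1\big(q_i^{-2}\varphi_i'^2+q_i^2\varphi_i^2\big)\dx+L^2\int_{-1}^0|x|B\dx+\frac{L^2}4\int_{-1}^1(B-2x_+)^2\dx\\
&+\frac1{L^2}\fint_{-L}^L\int_{-1}^1\big(R^2+2u_{,xy}^2+L^{-2}u_{,xx}^2\big)\dx\dy .
\end{split}
\end{equation}

\noindent\textit{Step 3: we show that the first line of \eqref{split} is at most}
\begin{equation}\label{firstline}
\sigma+(-\gamma_J+C\tau^{2/3})L^{-2/3}+o(L^{-2/3}).
\end{equation}
By \eqref{merged} and \eqref{weighted}, cutting off the modes $i>J$ adds at most $C\int_{1/L}^{2/L}x^{-1/4}\dx\lesssim L^{-3/4}$ to \eqref{mergecost}. For $i\le J$ we have $\beta_i\le C_JL^{-2/3}$ and $|\phi_i''|\le C_J$. Therefore
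\[
Q_{q_i^2}(\varphi_i)\le Q_{q_i^2}(\phi_i)-2\beta_iq_i^{-2}\phi_i'(0)+C_J(\beta_i\delta+\beta_i^2/\delta).
\]
By \eqref{airy},
\[
\int_{-1}^0\big(q_i^{-2}\varphi_i'^2+L^2|x|\varphi_i^2+q_i^2\varphi_i^2\big)\dx\le\kappa\rho_iq_i^{-2}\beta_i^2+C_JL^{-2}=\beta_iq_i^{-2}\phi_i'(0)+C_JL^{-2}.
\]
So the $i$-th mode lowers the energy by
\[
\beta_iq_i^{-2}\phi_i'(0)+o(L^{-2/3})=\kappa^{-1}k_i^{-8/3}\phi_i'(0)^2L^{-2/3}+o(L^{-2/3}).
\]
It remains to estimate the term with $B-2x_+$. For $x<0$ we have $B\le C_JL^{-4/3}e^{-cL^{2/3}|x|}$. For $x>0$,
\[
|B-2x|\le2x\chi_{(0,2/L)}+C_J(L^{-2/3}x+L^{-4/3})\chi_{(0,2\delta)}.
\]
Hence $L^2\int(B-2x_+)^2\dx\le C_JL^{-5/6}$. Since $\eta^2\tau=\tau^{2/3}L^{-2/3}$, this proves \eqref{firstline}.

\medskip\noindent\textit{Step 4: we show that the second line of \eqref{split} is at most $C\tau^{2/3}L^{-2/3}+o(L^{-2/3})$.}
The function $R$ has zero mean in $y$, and
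\[
R_{,yy}=\tfrac12(u_{,y}^2-B)_{,xx}-(u_{,x}u_{,y})_{,xy}+\tfrac12(u_{,x}^2)_{,yy}=u_{,xy}^2-u_{,xx}u_{,yy}-\tfrac12B'' .
\]
Thus $R$ is obtained by applying $\partial_y^{-2}$ to the oscillating part of $u_{,xy}^2-u_{,xx}u_{,yy}$. In this expression the pair $(i,j)$ contributes the frequencies $q_i+q_j$ and $|q_i-q_j|$, with coefficients bounded by $q_iq_j|a_i'a_j'|+q_j^2|a_i''a_j|$. By \eqref{separated},
\[
\frac{\max\{q_i,q_j\}}{|q_i-q_j|}\le1+\frac2{\eta|i-j|}\quad\text{for }i\ne j .
\]
Therefore
\[
|R|\lesssim\sum_{i,j}\Big(1+\frac1{\eta^2(1+|i-j|)^2}\Big)\big(|a_i'||a_j'|+|a_i''||a_j|\big).
\]
For a sequence $b$ let $|b|_*^2:=\sum_iq_i^{1/2}b_i^2$. By \eqref{separated} we have $\sum_i|b_i|\lesssim\eta^{-1/2}|b|_*$ and $\sum_ib_i^2\lesssim|b|_*^2$. Young's convolution inequality now gives
\begin{equation}\label{R}
|R|\lesssim\eta^{-2}N,\qquad N(x):=|a'|_*^2+|a|_*|a''|_* .
\end{equation}
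We bound $N$ on three intervals, using \eqref{merged}, \eqref{weighted} and the definition of $\varphi_i$.
\begin{itemize}
\item On $(2\delta,1)$ we have $|a^{(n)}|_*\lesssim x^{7/8-n}$. So $N\lesssim x^{-1/4}$.
\item On $(0,2\delta)$ we have
\[
|a|_*\le C_J(x^{7/8}+L^{-2/3}),\qquad|a'|_*\le C_Jx^{-1/8},\qquad|a''|_*\le C_J(x+1/L)^{-9/8}.
\]
For the last bound, note that the modes $i>J$ vanish on $(0,1/L)$, and that $|\varphi_i''|\le C_JL^{1/3}$ for $i\le J$. It follows that $\int_0^{2\delta}N^2\dx\le C_J(\delta^{1/2}+L^{-1/12})$.
\item On $(-1,0)$ we have $|a^{(n)}|_*\le C_JL^{2(n-1)/3}e^{-cL^{2/3}|x|}$. So $\int_{-1}^0N^2\dx\le C_JL^{-2/3}$.
\end{itemize}
Thus $\int_{-1}^1N^2\dx\le C+o(1)$. By \eqref{R}, the term with $R$ contributes at most $CL^{-2}\eta^{-4}=C\tau^{2/3}L^{-2/3}$.

The same bounds give $\fint\!\int u_{,xx}^2\le C_JL^{5/4}$. By \eqref{decay} and \eqref{merged}, $\fint u_{,xy}^2\dy=\sum_i\varphi_i'^2\le C_J(|x|+1/L)^{-1}$. So the last two terms in \eqref{split} contribute at most $C_JL^{-2}\log L$.

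\medskip\noindent\textit{Conclusion.}
For each $J$ we have shown that $\limsup_L\G_L(w,u)\le-\gamma_J+C\tau^{2/3}$, and the right-hand side tends to $-\gamma$ as $J\to\infty$. Choose $J=J(L)\to\infty$ so slowly that $\limsup\G_L\le-\gamma$ and
\[
\max_{i\le J}\Big(|q_i-k_i|+\sup_{(-1,1)}|\varphi_i-\phi_i|\Big)\to0 .
\]
We have
\[
\mu^L(u)=\sum_i\varphi_i^2\,\mathcal L^1\times\big(\cos^2\vartheta_i\,\delta_{q_i}+\sin^2\vartheta_i\,\delta_{-q_i}\big).
\]
These measures are bounded and $q_{J+1}\to\infty$, so they converge weakly-$*$ to $\mu$. Their $x$-derivatives have total variation $\sum_i\int2|\varphi_i\varphi_i'|\dx\le\F_L$, and hence converge weakly-$*$ to $\mu_{,x}$.
\end{proof}

\section{Self-similarity of minimizers of $\F_\infty$}\label{sec:self}

It remains to prove Theorem~\ref{thm:min}~$b)$. On the half-line, the Coulomb potential $V=2/x$ has the ground state $xe^{-sx}$ for every $s>0$. This function solves $\phi'=\phi/x-s\phi$. We measure the distance of the minimizer from this situation by
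\[
D(x):=\sum_j\Big(\phi_j'-\frac{\phi_j}x+s_j\phi_j\Big)^2 .
\]
Lemma~\ref{lem:reg} gives only $D\lesssim1/x$. The key point is that $D$ is in fact integrable.

\begin{lemma}\label{lem:D}
We have $\int_0^1D\dx<\infty$.
\end{lemma}

\begin{proof}
Expand the square, and use $\sum\phi_j^2=2x$ and $\sum\phi_j\phi_j'=1$. This gives $D=H+P'-2P/x$. Since $H=VP$,
\[
\frac DP=V-\frac2x+(\log P)' .
\]
Because $1\lesssim P\lesssim1$, it suffices to show that
\begin{equation}\label{logbound}
\int_{1/S}^1V\dx\le2\log S+C\quad\text{for all }S\ge1 .
\end{equation}
We test \eqref{dual} with $xe^{-sx}$ and extend the energy integral to the half-line:
\[
\int_0^1x^2e^{-2sx}V\dx\le Q_s(xe^{-sx})\le\frac1{2s^2}.
\]
Multiply by $4s$ and integrate over $s\in(1,S)$. With $g(t):=(1+2t)e^{-2t}$, the result is
\[
\int_0^1\big(g(x)-g(Sx)\big)V\dx\le2\log S .
\]
The integrand is nonnegative. Since $V\lesssim1/x$, both $\int_0^1(1-g(x))V\dx$ and $\int_{1/S}^1g(Sx)V\dx$ are bounded independently of $S$. This proves \eqref{logbound}.
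\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}~$b)$]
Fix $p>0$, let $x$ be small, and put $t:=(1+p)x$. For $z\in[x,t]$ consider the vector $Y(z)\in\ell^2$ with entries
\[
Y_j(z):=z^{-1}\phi_j(z)e^{-s_j(t-z)} .
\]
Its derivative satisfies $|Y'(z)|\le\sqrt{D(z)}/z$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:D},
\[
\sqrt x\,\big||Y(x)|-|Y(t)|\big|\le\Big(\int_0^tD\di z\Big)^{1/2}\longrightarrow0\quad\text{as }x\searrow0 .
\]
On the other hand,
\[
x|Y(x)|^2=2\int e^{-2pr}\di\nu_x(r),\qquad x|Y(t)|^2=\frac2{1+p}.
\]
Hence $\int e^{-2pr}\di\nu_x\to1/(1+p)=\int_0^\infty e^{-2pr}\,2e^{-2r}\di r$ for every $p>0$. The continuity theorem for Laplace transforms gives the weak convergence of $\nu_x$.

Finally, suppose that $s_{j+1}\ge(1+\eps)s_j$ for some $\eps>0$ and infinitely many $j$. For these $j$ the measures $\nu_{1/s_j}$ give no mass to the open interval $(1,1+\eps)$, whereas their limit does. This is a contradiction, so $k_{j+1}/k_j\to1$.
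\end{proof}

\end{document}
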